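\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\GG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Nodal solutions of Morse index two in the ball]{Symmetry and uniqueness of nodal solutions of Morse index two for the Lane--Emden equation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-\Delta u=|u|^{p-1}u\quad\text{in }B,\qquad u=0\quad\text{on }\pa B,
\]
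in the unit ball of $\R^N$, $N\ge3$, with $p$ slightly below the Sobolev exponent. We prove that, up to rotation, there is exactly one nodal solution of Morse index two. No bound on the energy is assumed. This solution is odd with respect to a hyperplane and is nondegenerate modulo rotations. In particular, in every dimension $N\ge3$ the least-energy nodal solution is odd and unique near the critical exponent. We also show that the only other nodal solutions with energy close to that of two bubbles are the radial ones with two nodal domains, and that bubble towers of any height are radial. The proofs combine conformal test functions with a comparison of two solutions that agree to first order at a peak.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $B$ be the unit ball of $\R^N$, let $p>1$ be subcritical, and consider
\begin{equation}\label{LE}
\begin{cases}
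-\Delta u=|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\pa B.
\end{cases}
\end{equation}
Among the nodal (that is, sign-changing) solutions there is one of least energy. It has Morse index two \cite{BW}, it is not radial \cite{AP}, and it is axially symmetric and monotone in the polar angle \cite{BWW}. These results leave two questions open; see \cite{GT,FPP}. Is the solution odd with respect to a hyperplane? Is it unique up to rotations?

For $p$ close to $1$ both answers are affirmative \cite{BBGV,GT}. Chen, Li and Zhao \cite{CLZ} recently reached the other end of the range for $N=2$. They proved that, for large $p$, the nodal solutions in a narrow energy window are odd and form one orbit under rotations.

For $N\ge3$ the other end of the range is $p\to\frac{N+2}{N-2}$. Two kinds of nodal solutions then have the energy of two Aubin--Talenti bubbles. Bartsch, Micheletti and Pistoia \cite{BMP} constructed solutions with opposite bubbles at two distinct points. Pistoia and Weth \cite{PW} and Musso and Pistoia \cite{MP} constructed \emph{towers}, in which bubbles of different scales concentrate at one point. Ben Ayed, El Mehdi and Pacella \cite{BEP} classified the blow-up of such low-energy solutions and obtained further information on symmetry and on the concentration points in the ball. These works describe the limit, but do not give oddness or uniqueness for a fixed $p$.

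The answer depends on the nonlinearity. For the Brezis--Nirenberg problem in the ball with a small parameter, Pistoia, Rago and Vaira \cite{PRV} proved that the least-energy nodal solution is unique up to rotations and sign. It is odd for $N\ge26$, but it is not odd for $6\le N\le25$. We show that for \eqref{LE} there is no exceptional dimension.

\subsection{Setting and main results}
From now on $N\ge3$, and
\[
m=N-2,\qquad p_*=\frac{N+2}{N-2},\qquad p=p_*-\ve,\qquad q=p+1,\qquad k=\frac2{p-1}.
\]
We write $2^*=p_*+1$ and denote by $S$ the best constant in $S\|v\|_{2^*}^2\le\|\nabla v\|_2^2$. The Morse index of a solution $u$ is the index in $H_0^1(B)$ of
\[
Q(\varphi)=\int_B\bigl(|\nabla\varphi|^2-p|u|^{p-1}\varphi^2\bigr).
\]
It is at least two when $u$ is nodal. Our first result identifies the nodal solutions for which it equals two.

\begin{theorem}[Symmetry and uniqueness]\label{thm-index}
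There exists $\ve_0=\ve_0(N)>0$ such that, for $0<\ve<\ve_0$, the nodal solutions of \eqref{LE} with Morse index two are the rotations of a single solution $u_\ve$. This solution depends only on $x_1$ and $|(x_2,\dots,x_N)|$, it is odd in $x_1$, and it is positive in $B\cap\{x_1>0\}$. The kernel of $-\Delta-p|u_\ve|^{p-1}$ in $H_0^1(B)$ is spanned by
\[
x_1\pa_ju_\ve-x_j\pa_1u_\ve,\qquad j=2,\dots,N.
\]
\end{theorem}

Up to sign, \eqref{LE} has exactly one radial solution $r_\ve$ with two nodal domains. The second result lists all nodal solutions at the level of two bubbles.

\begin{theorem}[Classification]\label{thm-class}
There exist $\ve_0,\delta_0>0$, depending only on $N$, such that the following holds for $0<\ve<\ve_0$. A nodal solution $u$ of \eqref{LE} satisfies
\[
\int_B|\nabla u|^2\le2S^{N/2}+\delta_0
\]
if and only if $u$ is a rotation of $u_\ve$ or $u=\pm r_\ve$.
\end{theorem}

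Part of the proof applies to any number of bubbles.

\begin{theorem}[Towers]\label{thm-tower}
Let $J\ge2$ and $\ve_n\to0$. Let $u_n$ solve \eqref{LE} with $\ve=\ve_n$, have $J$ nodal domains, and satisfy $\int_B|\nabla u_n|^2\to JS^{N/2}$. Let $y_{n,j}$ be a maximum point of $|u_n|$ in the $j$th nodal domain, and put $\mu_{n,j}=|u_n(y_{n,j})|^{-1/k}$. If
\begin{equation}\label{nested}
\frac{\mu_{n,j+1}}{\mu_{n,j}}\to0,\qquad\frac{|y_{n,j+1}-y_{n,j}|}{\mu_{n,j}}\to0,\qquad j=1,\dots,J-1,
\end{equation}
then $u_n$ is radial for all large $n$.
\end{theorem}

\begin{corollary}[Least-energy nodal solution]\label{cor}
For every $N\ge3$ and every small $\ve>0$, the least-energy nodal solution of \eqref{LE} is unique up to rotations. It is odd with respect to a hyperplane, and its nodal domains are two half-balls. The two-peak solutions of \cite{BMP} in the ball are least-energy nodal solutions.
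\end{corollary}

We do not settle the two questions for every subcritical $p$. Our arguments use compactness and give no explicit $\ve_0$. Together with \cite{BBGV,GT}, they confine a possible counterexample in each dimension to a compact subinterval of $(1,p_*)$.

The proof has three parts. First, we multiply $u^\pm$ by the coordinates of a conformal map onto the sphere, balanced as in Hersch's argument \cite{H}. If the Morse index is two, this forces $u^+$ and $u^-$ to be almost extremal for the Sobolev inequality. It replaces the energy hypothesis of \cite{BEP,CLZ}. As in \cite{BEP}, the two signs are then studied separately.

Second, exact integral identities show that the two bubbles are either antipodal or nested at the origin.

Third, we compare a solution with a reflected copy of itself, or with a translate and dilate of another solution, that has the same value and gradient at a peak. The idea of fitting a solution in this way is taken from \cite{M,BCDT,CLPZZ}, where it is applied at every point of a planar domain. We apply it only at the peaks. A weighted estimate, of the type used in gluing constructions \cite{MaP}, shows that the first-order contact survives in the limit, across all concentration scales. For a tower this yields radial symmetry directly. For antipodal bubbles it yields the kernel of an explicit Hessian. No Lyapunov--Schmidt reduction or degree computation is needed.

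\medskip\noindent\textbf{Outline.}
Section~\ref{sec-2} treats the limit problem and the weighted estimate. Section~\ref{sec-3} describes the concentration. Theorem~\ref{thm-tower} is proved in Section~\ref{sec-4}. Section~\ref{sec-5} gives uniqueness and nondegeneracy for nonradial solutions, and Section~\ref{sec-6} completes the proofs.

\medskip\noindent\textbf{Notation.}
We work with sequences $\ve_n\to0$ and usually omit the index $n$. The symbols $o(1)$ and $O(1)$ refer to $n\to\infty$, and the positive constants $c,C$ do not depend on $n$. We pass to subsequences freely. We set
\[
U(x)=\Bigl(1+\frac{|x|^2}{Nm}\Bigr)^{-m/2},\qquad U_\mu(x)=\mu^{-k}U(x/\mu),
\]
so that $-\Delta U=U^{p_*}$ and $\int|\nabla U|^2=\int U^{2^*}=S^{N/2}$. The fundamental solution of $-\Delta$ is $\Gamma(x)=c_N|x|^{-m}$. The Green function of $B$ is $G(x,y)=\Gamma(x-y)-H(x,y)$, where
\begin{equation}\label{H}
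H(x,y)=c_N\bigl(|x-y|^2+(1-|x|^2)(1-|y|^2)\bigr)^{-m/2}.
\end{equation}
Both $|\nabla_xG|$ and $|\nabla_xH|$ are bounded by $C|x-y|^{1-N}$. We write $Gf(x)=\int_BG(x,y)f(y)\,dy$, and similarly $Hf$.

\section{Basic results}\label{sec-2}
\subsection{Critical points of the reduced function}
For $\Lambda_1,\Lambda_2>0$ and distinct $\xi_1,\xi_2\in B$, the reduced function of \cite{BMP} is, after normalization,
\[
\Psi(\Lambda,\xi)=\tfrac12\Lambda_1^2H(\xi_1,\xi_1)+\tfrac12\Lambda_2^2H(\xi_2,\xi_2)+\Lambda_1\Lambda_2G(\xi_1,\xi_2)-\log(\Lambda_1\Lambda_2).
\]
Put $\GG=\Lambda_1G(\cdot,\xi_1)-\Lambda_2G(\cdot,\xi_2)$, $\sigma_1=1$ and $\sigma_2=-1$. Then
\begin{equation}\label{GG}
\sigma_i\GG=\Lambda_i\Gamma(\cdot-\xi_i)-h_i,\qquad h_i=\Lambda_iH(\cdot,\xi_i)+\Lambda_{3-i}G(\cdot,\xi_{3-i}).
\end{equation}
Since $\Lambda_i\pa_{\Lambda_i}\Psi=\Lambda_ih_i(\xi_i)-1$ and $\nabla_{\xi_i}\Psi=\Lambda_i\nabla h_i(\xi_i)$, the critical point equations are
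\begin{equation}\label{crit}
\Lambda_ih_i(\xi_i)=1,\qquad\nabla h_i(\xi_i)=0,\qquad i=1,2.
\end{equation}

\begin{lemma}\label{lem-Psi}
There exist $a\in(0,1)$ and $\Lambda_*>0$ such that the critical points of $\Psi$ with $\xi_2=-\xi_1$ are those with $|\xi_1|=a$ and $\Lambda_1=\Lambda_2=\Lambda_*$. At such a point the kernel of $D^2\Psi$ consists of the vectors $(\dot\Lambda,\dot\xi)$ with $\dot\Lambda=0$ and $\dot\xi_1=-\dot\xi_2\perp\xi_1$.
\end{lemma}
\begin{proof}
The Hessian of $\Psi$ in $(\log\Lambda_1,\log\Lambda_2)$ is positive definite, and $\min_\Lambda\Psi=1+\log\Phi(\xi)$ with
\[
\Phi=\sqrt{H(\xi_1,\xi_1)H(\xi_2,\xi_2)}+G(\xi_1,\xi_2)=c_N\bigl(\Pi^{-m/2}+D^{-m/2}-(D+\Pi)^{-m/2}\bigr).
\]
Here $D=|\xi_1-\xi_2|^2$ and $\Pi=(1-|\xi_1|^2)(1-|\xi_2|^2)$. Thus the critical points of $\Psi$ correspond to those of $\Phi$, and the two Hessians have kernels of equal dimension. Write $\xi_1=y+z$ and $\xi_2=y-z$. Then
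\[
D=4|z|^2,\qquad\Pi=(1-|z|^2)^2-2(1-|z|^2)|y|^2-4(y\cdot z)^2+|y|^4.
\]
The derivative of $\Phi$ with respect to $\Pi$ is negative. Hence
\[
\Phi=c_N\phi(|z|)+A_z(y)+O(|y|^4),\qquad\phi(t)=(2t)^{-m}+(1-t^2)^{-m}-(1+t^2)^{-m},
\]
where $A_z$ is a positive definite quadratic form. The power series of $(1-t^2)^{-m}-(1+t^2)^{-m}$ has nonnegative coefficients, so $\phi''>0$. Also $\phi\to\infty$ at $0$ and at $1$, so $\phi$ has exactly one critical point $a$. The corresponding weights are $\Lambda_1=\Lambda_2=(c_N\phi(a))^{-1/2}$. At $y=0$, $|z|=a$, the kernel of $D^2\Phi$ has dimension $N-1$, and rotations account for all of it.
\end{proof}

We shall use this lemma in the following form.

\begin{lemma}\label{lem-limit}
Let $\Lambda_1=\Lambda_2=\Lambda_*$ and $\xi_1=-\xi_2=ae_1$. Let $w$ be harmonic in $B\setminus\{\xi_1,\xi_2\}$ and vanish on $\pa B$. Suppose that, for some $\tau_i\in\R$ and $\zeta_i\in\R^N$,
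\begin{equation}\label{local}
w=\tau_i\Bigl((x-\xi_i)\cdot\nabla\GG+\frac m2\GG\Bigr)+\zeta_i\cdot\nabla\GG+O(|x-\xi_i|^{3/2})\quad\text{as }x\to\xi_i,\quad i=1,2.
\end{equation}
If $\zeta_1-\zeta_2\in\R e_1$, then $\tau_i=0$, $\zeta_i=0$ and $w=0$.
\end{lemma}
\begin{proof}
Set $\dot\Lambda_i=-\frac m2\tau_i\Lambda_i$ and $\dot\xi_i=-\zeta_i$. Let $\dot\GG$ and $\dot h_i$ be the derivatives of $\GG$ and $h_i$ in this direction, at fixed $x$. By \eqref{GG} and $\nabla h_i(\xi_i)=0$, condition \eqref{local} reads
\[
\sigma_iw=\dot\Lambda_i\Gamma(x-\xi_i)-\Lambda_i\dot\xi_i\cdot\nabla\Gamma(x-\xi_i)+\frac{\dot\Lambda_i}{\Lambda_i}h_i(\xi_i)+D^2h_i(\xi_i)\dot\xi_i\cdot(x-\xi_i)+O(|x-\xi_i|^{3/2}).
\]
The function $\sigma_i\dot\GG$ has the same singular terms, and its regular part is $-\dot h_i$. So $w-\dot\GG$ is harmonic in $B$ and vanishes on $\pa B$, which gives $w=\dot\GG$. Comparing the regular parts, we find
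\[
\dot\Lambda_ih_i(\xi_i)+\Lambda_i\dot h_i(\xi_i)=0,\qquad\nabla\dot h_i(\xi_i)+D^2h_i(\xi_i)\dot\xi_i=0.
\]
This is the linearization of \eqref{crit}. Lemma~\ref{lem-Psi} gives $\dot\Lambda=0$ and $\zeta_1=-\zeta_2\perp e_1$. Since $\zeta_1-\zeta_2\in\R e_1$, all the parameters vanish, and so does $w$.
\end{proof}

\subsection{Comparison at a peak}
\begin{lemma}\label{lem-liouville}
Let $V=0$ or $V=p_*t^2U(t\,\cdot)^{p_*-1}$ with $t>0$. If $-\Delta\psi=V\psi$ in $\R^N\setminus\{0\}$ and $|\psi(x)|\le|x|^{3/2}$, then $\psi=0$.
\end{lemma}
\begin{proof}
The singularity at $0$ is removable. The coefficient of $\psi$ along a spherical harmonic of degree $l$ is a multiple of the solution $\omega_l$ of
\[
\omega''+\frac{N-1}r\omega'-\frac{l(l+m)}{r^2}\omega+V\omega=0
\]
with $\omega_l\sim r^l$ at $0$. For $l\le1$ the multiple is zero, by the bound near $0$. For $l\ge2$ it suffices to show that $\omega_l$ grows like $r^l$ at infinity. This is clear if $V=0$. Otherwise we may take $t=1$. The function $Z=-U'>0$ solves the equation with $l=1$, so
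\[
\bigl(r^{N-1}(\omega_l'Z-\omega_lZ')\bigr)'=\bigl(l(l+m)-(N-1)\bigr)r^{N-3}\omega_lZ.
\]
Hence $\omega_l/Z$ is positive and increasing, and $\omega_l\ge cr^{1-N}$ for large $r$. Since $V=O(r^{-4})$, the function $\omega_l$ is asymptotic to a nonzero multiple of $r^l$ or of $r^{-l-m}$. The second possibility is excluded because $l+m\ge N$.
\end{proof}

\begin{definition}
Let $\mu_1,\dots,\mu_J$ be positive sequences with $\mu_1\to0$ and $\mu_{j+1}/\mu_j\to0$, and let $\sigma_j=\pm1$. A sequence $v$ has the \emph{profile} $\sum_j\sigma_jU_{\mu_j}$ in $B_r=B(0,r)$ if
\[
v=\sum_j\sigma_j(1+o(1))U_{\mu_j}+o(1)\quad\text{uniformly in }\overline{B_r}.
\]
\end{definition}

\begin{lemma}\label{lem-compare}
Let $v$ and $\tilde v$ have the same profile in $B_r$, and put $V=p\int_0^1|sv+(1-s)\tilde v|^{p-1}ds$. Then $|x|^2V\le C$, and $V\to0$ locally uniformly in $\overline{B_r}\setminus\{0\}$. If $\psi\in C^2(\overline{B_r})$ satisfies
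\[
-\Delta\psi=V\psi,\qquad\psi(0)=0,\qquad\nabla\psi(0)=0,
\]
then, for large $n$,
\begin{equation}\label{weighted}
|\psi(x)|\le C|x|^{3/2}\sup_{r/2\le|y|\le r}|\psi(y)|\qquad\text{in }B_r.
\end{equation}
\end{lemma}
\begin{proof}
The functions $sv+(1-s)\tilde v$ have the same profile, uniformly in $s$. Recall that $k\to m/2$ and $k(p-1)=2$. The first two assertions follow from $|x|^kU_\mu(x)\le C$ and $U_\mu(x)\le C\mu^{m-k}|x|^{-m}$.

Let $\rho\to0$. We have $\rho^kU_{\mu_j}(\rho x)=t^kU(tx)$ with $t=\rho/\mu_j$. This tends to zero locally uniformly in $\R^N\setminus\{0\}$ if $t\to0$ or $t\to\infty$, and at most one of the $\mu_j$ is comparable with $\rho$. Thus, along a subsequence, $\rho^2V(\rho\,\cdot)$ converges locally uniformly in $\R^N\setminus\{0\}$ to one of the potentials of Lemma~\ref{lem-liouville}.

Suppose that \eqref{weighted} fails for every $C$. Since $\psi=O(|x|^2)$ for each $n$, the number $M=\sup_{B_r}|x|^{-3/2}|\psi|$ is attained, at a point of modulus $\rho>0$. Along a subsequence $\psi/M\to0$ uniformly on $r/2\le|x|\le r$, so $\rho<r/2$.

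If $\rho\to0$, elliptic estimates show that $\psi(\rho\,\cdot)/(M\rho^{3/2})$ converges locally uniformly in $\R^N\setminus\{0\}$. The limit is bounded by $|x|^{3/2}$ and has modulus one somewhere on the unit sphere. This contradicts Lemma~\ref{lem-liouville}. If $\rho$ stays away from zero, then $\psi/M$ converges to a nonzero harmonic function in $B_r\setminus\{0\}$ that vanishes for $|x|>r/2$. This is also impossible.
\end{proof}

\subsection{Integral identities}
\begin{lemma}\label{lem-poh}
Every solution of \eqref{LE} satisfies
\begin{equation}\label{poh}
\frac12\int_{\pa B}(\pa_\nu u)^2=\frac{m\ve}{2q}\int_B|u|^q,\qquad\int_Bx\,|u|^q=0.
\end{equation}
\end{lemma}
\begin{proof}
Note that $\frac Nq-\frac m2=\frac{m\ve}{2q}$. The first formula is Pohozaev's identity. For the second, fix $e\in\R^N$ and let $X=\frac12(1+|x|^2)e-(x\cdot e)x$. This field is tangent to $\pa B$, and the symmetric part of $DX$ is $-(x\cdot e)I$. The function $\varphi=X\cdot\nabla u-\frac m2(x\cdot e)u$ vanishes on $\pa B$, and integration by parts gives
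\[
\int_B\nabla u\cdot\nabla\varphi=0,\qquad\int_B|u|^{p-1}u\,\varphi=\Bigl(\frac Nq-\frac m2\Bigr)\int_B(x\cdot e)|u|^q.
\]
The two left-hand sides are equal by the equation.
\end{proof}

\section{Concentration}\label{sec-3}
Let $u$ be a solution with $J$ nodal domains. Write $u=\sum_j\sigma_ju_j$, where $\sigma_j=\pm1$ and $u_j$ equals $|u|$ on the $j$th domain and zero in the rest of $\R^N$. If $J=2$ we take $u_1=u^+$ and $u_2=u^-$, except that in Theorem~\ref{thm-tower} the order is the one given there. Then
\[
-\Delta u_j\le u_j^p\quad\text{weakly in }\R^N,\qquad E_j:=\int|\nabla u_j|^2=\int u_j^q.
\]
The inequalities of H\"older and Sobolev give
\begin{equation}\label{lower}
E_j\le|B|^{\ve/2^*}\|u_j\|_{2^*}^q\le|B|^{\ve/2^*}(E_j/S)^{q/2},\qquad\text{so}\qquad E_j\ge S^{N/2}-o(1)\quad\text{as }\ve\to0.
\end{equation}
Let $y_j$ be a maximum point of $u_j$, and put $\mu_j=u_j(y_j)^{-1/k}$.

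\begin{definition}
A sequence of nodal solutions with $\ve\to0$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(E)] Each has $J$ nodal domains, with $J$ fixed, and $\limsup\int_B|\nabla u|^2\le JS^{N/2}$.
\item[(M)] Each has Morse index two.
\end{itemize}
\end{definition}

In case (M) we have $J=2$, because $Q$ is negative definite on the span of the $u_j$.

\subsection{One bubble in each nodal domain}
The next lemma holds for every subcritical $p$.

\begin{lemma}\label{lem-hersch}
Let $u$ be a nodal solution of Morse index two, and let $j\in\{1,2\}$. If $\eta$ is Lipschitz and $\bar\eta=E_j^{-1}\int u_j^q\eta$, then
\begin{equation}\label{poincare}
(p-1)\int u_j^q(\eta-\bar\eta)^2\le\int u_j^2|\nabla\eta|^2.
\end{equation}
Moreover,
\begin{equation}\label{quotient}
\|\nabla u_j\|_2^2\le\frac{p_*-1}{p-1}\,S\,\|u_j\|_{2^*}^2.
\end{equation}
\end{lemma}
\begin{proof}
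Testing the equation with $u_j\eta^2$ gives
\begin{equation}\label{cacc}
\int|\nabla(u_j\eta)|^2=\int u_j^q\eta^2+\int u_j^2|\nabla\eta|^2.
\end{equation}
Also $Q(u_j\eta,u_j)=(1-p)\int u_j^q\eta$ and $Q(u_j\eta,u_{3-j})=0$. Hence $u_j(\eta-\bar\eta)$ is $Q$-orthogonal to the negative plane spanned by $u_1$ and $u_2$. As the index is two, $Q(u_j(\eta-\bar\eta))\ge0$. By \eqref{cacc}, this is \eqref{poincare}.

Let $\pi:\R^N\to\Sp^N$ be the inverse stereographic projection. By Hersch's lemma \cite{H,LY}, there are $x_0\in\R^N$ and $t>0$ such that all $N+1$ components of $\eta=\pi((\cdot-x_0)/t)$ have mean zero with respect to $u_j^q\,dx$. We have $|\eta|=1$ and $|\nabla\eta|^2=N\rho^2$, where $\int_{\R^N}\rho^N=|\Sp^N|$. Summing \eqref{poincare} over the components yields
\[
(p-1)E_j\le N\int u_j^2\rho^2\le N|\Sp^N|^{2/N}\|u_j\|_{2^*}^2.
\]
Finally, $N|\Sp^N|^{2/N}=4S/m=(p_*-1)S$.
\end{proof}

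\begin{lemma}\label{lem-bubble}
Consider an admissible sequence, and set $W_j(z)=\mu_j^ku_j(y_j+\mu_jz)$. Then $\mu_j\to0$, $(1-|y_j|)/\mu_j\to\infty$ and $W_j\to U$ in $D^{1,2}(\R^N)$. Moreover,
\begin{equation}\label{pointwise}
W_j\le\Gamma*W_j^p=(1+o(1))U\quad\text{uniformly in }\R^N.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1. Convergence in $D^{1,2}$.}
The Sobolev quotient of $u_j$ tends to $S$. In case (M) this is \eqref{quotient}. In case (E) it follows from \eqref{lower}, which also gives $E_j\to S^{N/2}$. Nonnegative minimizing sequences for $S$ converge to $U$ up to multiples, translations and dilations \cite{L}. So there are $\alpha,\mu>0$ and $y\in\R^N$ such that
\[
W=\alpha^{-1}u_j(y+\mu\,\cdot)\to U\quad\text{in }D^{1,2}(\R^N).
\]
Since $U>0$ and $u_j=0$ outside $B$, we have $(1-|y|)/\mu\to\infty$, and in particular $\mu\to0$.

With $\kappa=\alpha^{p-1}\mu^2$, we have $\int|\nabla W|^2=\kappa\int W^q$ and $-\Delta W\le\kappa W^p$. The identity and Fatou's lemma give $\limsup\kappa\le1$. Passing to the limit in the inequality gives $\liminf\kappa\ge1$. We may therefore take $\alpha=\mu^{-k}$. Then
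\begin{equation}\label{W}
-\Delta W\le W^p,\qquad\int W^q=\int|\nabla W|^2\to S^{N/2},\qquad E_j=\mu^{m-2k}\int|\nabla W|^2,
\end{equation}
where $m-2k=-m\ve/(p-1)$.

\emph{Step 2. We claim that $W^{p-1}\to U^{p_*-1}$ in $L^{N/2}(\R^N)$.}
Let $s=(p-1)N/2$, so that $s/2^*=1-m\ve/4$. Since $W^s\le1+W^{2^*}$, the convergence holds on bounded sets. It remains to show that
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|z|>R}W^s=0.
\end{equation}
In case (E), \eqref{W} gives $\mu^\ve\to1$. The support of $W$ has measure at most $|B|\mu^{-N}$, so \eqref{tail} follows from H\"older's inequality.

In case (M), fix $R_0$ such that $\int_{|z|>R_0}W^q\le\frac12\int W^q$ for large $n$. For $R\ge R_0$, let $\eta$ be zero in $B_R$ and one outside $B_{2R}$, with $|\nabla\eta|\le1/R$. Both \eqref{poincare} and \eqref{cacc} hold for $W$ by scaling. The Cauchy--Schwarz inequality gives $\int W^q(\eta-\bar\eta)^2\ge\frac12\int W^q\eta^2$. Consequently,
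\[
\int|\nabla(W\eta)|^2\le C\bigl(I(R)-I(2R)\bigr),\qquad I(R)=\int_{|z|>R}\frac{W^2}{|z|^2}.
\]
Hardy's inequality now gives $I(2R)\le C(I(R)-I(2R))$. By iteration, $I(R)\le CR^{-\beta}$ for some $\beta>0$ independent of $n$. Sobolev's inequality then gives $\int_{|z|>2R}W^{2^*}\le CR^{-\beta}$. Hence, for large $n$ and $R\ge2R_0$,
\[
\int_{R<|z|<2R}W^s\le CR^{-\beta s/2^*+Nm\ve/4}\le CR^{-\beta/2}.
\]
Summing over dyadic annuli proves \eqref{tail}.

\emph{Step 3. The pointwise estimate.}
The metric $U^{4/m}dx^2$ makes $\R^N\cup\{\infty\}$ a round sphere $\Sigma$, with volume element $U^{2^*}dx$. Its Laplacian satisfies $(-\Delta_\Sigma+1)(\varphi/U)=-U^{-p_*}\Delta\varphi$. The function $g=W/U$ is Lipschitz for each $n$, tends to $1$ in $H^1(\Sigma)$, and satisfies
\[
(-\Delta_\Sigma+1)g\le\widehat Vg,\qquad\widehat V=W^{p-1}U^{1-p_*}.
\]
By Step 2, $\widehat V\to1$ in $L^{N/2}(\Sigma)$. We test with $g^{2l-1}$, as in \cite{BK}, and absorb the term $\|\widehat V-1\|_{N/2}\|g^l\|_{2^*}^2$. This turns a bound for $g$ in $L^{2l}$ into a bound in $L^{2^*l}$. Thus $g$ is bounded in $L^r(\Sigma)$ for every $r<\infty$. Also $U^{-\ve}\to1$ in every such $L^r(\Sigma)$. It follows that $\widehat Vg=g^pU^{-\ve}\to1$ in $L^N(\Sigma)$, and therefore
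\[
g\le(-\Delta_\Sigma+1)^{-1}(\widehat Vg)=\frac{\Gamma*W^p}U\to1\quad\text{uniformly}.
\]
This is \eqref{pointwise} for $W$. Together with Step 1, it shows that $\max W\to1$ and that the maximum points of $W$ tend to $0$. Hence $\mu_j/\mu\to1$ and $|y_j-y|=o(\mu)$, and all conclusions pass from $W$ to $W_j$.
\end{proof}

We record some consequences. Put $f_j=u_j^p$, $\lambda_j=\int f_j$ and $A=\int U^{p_*}$. By \eqref{W} and \eqref{pointwise},
\begin{gather}
\lambda_j=(A+o(1))\mu_j^{m-k},\qquad E_j=(S^{N/2}+o(1))\mu_j^{-m\ve/(p-1)},\label{mass}\\
f_j(x)\le C\lambda_j\mu_j^{3/2}(\mu_j+|x-y_j|)^{-N-3/2}.\label{decay}
\end{gather}
Let $y_j\to\xi_j\in\overline B$. Then $f_j/\lambda_j$ converges weakly to $\delta_{\xi_j}$, and tends to zero uniformly away from $\xi_j$. From \eqref{decay} we also get
\begin{equation}\label{grad}
|\nabla\Gamma*f_j|+Gf_j+|\nabla Gf_j|\le C\lambda_j(\mu_j+|x-y_j|)^{1-N}\quad\text{in }B.
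\end{equation}
If $\xi_j\in B$, then
\begin{equation}\label{conv}
\frac{Hf_j}{\lambda_j}\to H(\cdot,\xi_j)\ \text{ in }C^1(\overline B),\qquad\frac{Gf_j}{\lambda_j}\to G(\cdot,\xi_j)\ \text{ in }C^1_\loc(\overline B\setminus\{\xi_j\}).
\end{equation}
If all the $\xi_j$ lie in $B$, the representation $u=\sum_j\sigma_jGf_j$ and \eqref{pointwise} give
\begin{equation}\label{expansion}
u=\sum_j\sigma_j(1+o(1))U_{\mu_j}(\cdot-y_j)+o(1)\quad\text{uniformly in }B.
\end{equation}
Finally, $u_j^q/E_j$ converges weakly to $\delta_{\xi_j}$, so the second identity in \eqref{poh} gives
\begin{equation}\label{center}
\sum_jE_jy_j=o\Bigl(\sum_jE_j\Bigr).
\end{equation}

\subsection{Position of two bubbles}
\begin{proposition}\label{prop-alt}
For an admissible sequence with $J=2$, we have $E_1,E_2\to S^{N/2}$. Put $b=(\ve S^{N/2}/2^*)^{1/2}$. Along a subsequence, one of the following holds.
\begin{itemize}
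\item[(a)] $\xi_2=-\xi_1$, $|\xi_1|=a$ and $\lambda_1/b,\lambda_2/b\to\Lambda_*$. Moreover, $u/b\to\GG$ in $C^1_\loc(\overline B\setminus\{\xi_1,\xi_2\})$.
\item[(b)] After replacing $u$ by $-u$ if necessary, $\mu_2/\mu_1\to0$ and $|y_1-y_2|=o(\mu_1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\sigma_iu=\Gamma*f_i-\hat h_i$, where $\hat h_i=Hf_i+Gf_{3-i}$, and let $\mathcal D_i=(x-y_i)\cdot\nabla+\frac m2$. Symmetrizing the double integrals shows that $\int f_i\nabla(\Gamma*f_i)=0$ and $\int f_i\mathcal D_i(\Gamma*f_i)=0$. On the other hand, $f_i\nabla(\sigma_iu)=\nabla(u_i^q)/q$. We obtain the exact identities
\begin{equation}\label{TD}
\int f_i\nabla\hat h_i=0,\qquad\int f_i\,\mathcal D_i\hat h_i=\frac{m\ve}{2q}E_i,\qquad i=1,2.
\end{equation}
We may assume $\mu_2\le\mu_1$. By \eqref{mass}, $\lambda_2\le C\lambda_1$ and $E_2\ge(1+o(1))E_1$. Thus \eqref{center} gives $\xi_2=-\theta\xi_1$, where $\theta=\lim E_1/E_2\in[0,1]$.

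\emph{Step 1. The points stay inside $B$.}
Suppose that $|\xi_1|=1$, and put $d=1-|y_1|$. Then $|\xi_1-\xi_2|\ge1$. By \eqref{decay} and \eqref{grad}, $\int f_1|\nabla Gf_2|\le C\lambda_1\lambda_2$. The first identity in \eqref{TD} therefore gives
\begin{equation}\label{K}
\iint f_1(x)f_1(y)K(x,y)\,dx\,dy=O(\lambda_1^2),\qquad K=\xi_1\cdot(\nabla_x+\nabla_y)H.
\end{equation}
By \eqref{H},
\[
K(x,y)=mc_N\,\frac{(x\cdot\xi_1)(1-|y|^2)+(y\cdot\xi_1)(1-|x|^2)}{\bigl(|x-y|^2+(1-|x|^2)(1-|y|^2)\bigr)^{N/2}}.
\]
The region where $x\cdot\xi_1<0$ or $y\cdot\xi_1<0$ contributes $O(\lambda_1^2)$ to \eqref{K}. Indeed, one of the two factors $f_1$ is $O(\lambda_1)$ there, and $|K|\le C|x-y|^{1-N}$. Elsewhere $K\ge0$. For $x,y\in B(y_1,d/2)$ we have $K\ge cd^{1-N}$, and this ball carries the mass $(1-o(1))\lambda_1$ because $d/\mu_1\to\infty$. Hence $d^{1-N}\le C$, a contradiction. So $\xi_1,\xi_2\in B$.

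\emph{Step 2. The energy.}
By \eqref{grad}, $|\nabla u|\le C\lambda_1$ on $\pa B$. The first identity in \eqref{poh} gives $\lambda_1^2\ge c\ve$, and hence $\mu_1\ge\ve^C$. The second identity in \eqref{TD} with $i=2$, together with \eqref{grad} and \eqref{conv}, gives $c\ve\le C\lambda_2\mu_1^{1-N}$. So $\mu_2\ge\ve^C$ as well, for a larger $C$. Thus $\mu_i^\ve\to1$, and \eqref{mass} gives $E_i\to S^{N/2}$. In particular $\theta=1$ and $\xi_2=-\xi_1$.

\emph{Step 3. The case $\xi_1\ne0$.}
We use \eqref{conv} near $\xi_i$, and \eqref{decay} and \eqref{grad} elsewhere. The second identity in \eqref{TD} becomes
\[
\lambda_i^2H(\xi_i,\xi_i)+\lambda_1\lambda_2G(\xi_1,\xi_2)=(1+o(1))b^2,\qquad i=1,2.
\]
This bounds both ratios $\lambda_i/b$ from above, and then from below. Their limits $\Lambda_i$ satisfy the first equation in \eqref{crit}. Dividing the first identity in \eqref{TD} by $b^2$ gives the second. Lemma~\ref{lem-Psi} and \eqref{conv} now yield (a).

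\emph{Step 4. The case $\xi_1=\xi_2=0$.}
Let $\ell=\mu_1+|y_1-y_2|$, so that $\ell\to0$. We have $\mu_2/\ell\to0$. Otherwise both functions $\mu_i^ku_i(y_1+\ell\,\cdot)$ would have everywhere positive limits, although $u_1u_2=0$. Let
\[
t=\lim\frac{\mu_1}\ell,\qquad z_0=\lim\frac{y_2-y_1}\ell,\qquad\text{so that}\quad|z_0|=1-t,
\]
and define
\[
P_n(z)=\frac{\ell^m}{\lambda_1}(\Gamma*f_1)(y_1+\ell z),\qquad\varrho_n(z)=\frac{\ell^N}{\lambda_2}f_2(y_1+\ell z).
\]
If $t>0$, then $P_n\to P=A^{-1}t^{-m}U(\cdot/t)$ in $C^1_\loc(\R^N)$. If $t=0$, then $P_n\to P=\Gamma$ in $C^1_\loc(\R^N\setminus\{0\})$. In both cases $|\nabla P_n|\le C(\mu_1/\ell+|z|)^{1-N}$. By \eqref{decay}, the probability densities $\varrho_n$ converge weakly to $\delta_{z_0}$ and tend to zero uniformly away from $z_0$. Hence $\int\varrho_n\nabla P_n\to\nabla P(z_0)$.

The first identity in \eqref{TD} with $i=2$ and \eqref{conv} give $\int f_2\nabla(\Gamma*f_1)=O(\lambda_1\lambda_2)$. That is, $\int\varrho_n\nabla P_n=O(\ell^{m+1})$. So $\nabla P(z_0)=0$, which forces $z_0=0$ and $t=1$. This is (b).
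\end{proof}

\section{Radial symmetry of towers}\label{sec-4}
\begin{proof}[Proof of Theorem~\ref{thm-tower}]
The sequence satisfies (E). By \eqref{nested} and \eqref{center}, all the points $y_j$ tend to $0$. Put $y=y_J$, a critical point of $u$. Since $|y-y_j|=o(\mu_j)$ for every $j$, \eqref{expansion} shows that $u(y+\cdot)$ has the profile $\sum_j\sigma_jU_{\mu_j}$ in $B_{1/2}$. We may assume $\sigma_1=1$. Since $\lambda_j/\lambda_1\to0$ for $j\ge2$, \eqref{conv} gives
\begin{equation}\label{outer}
u/\lambda_1\to G(\cdot,0)\quad\text{in }C^1_\loc(\overline B\setminus\{0\}).
\end{equation}

Suppose that $u$ is not radial along a subsequence. We choose a unit vector $e$ and let $\mathcal R$ be the reflection in the hyperplane through $y$ normal to $e$. If $y\ne0$, we take $e=y/|y|$. If $y=0$, we take any $e$ with $u\circ\mathcal R\ne u$. Consider
\[
\psi=u-u\circ\mathcal R\qquad\text{in }B'=B(y,1-|y|)\subset B.
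\]
A point $x=y+(1-|y|)z$ of $\pa B'$ satisfies $1-|x|^2=2|y|(1-|y|)(1-z\cdot e)$. By \eqref{outer} and the boundary condition,
\[
u(x)=\gamma\lambda_1|y|\,(1-z\cdot e+o(1)),\qquad\gamma=-\pa_\nu G(\cdot,0)>0.
\]
The reflection changes the sign of $z\cdot e$. Therefore
\begin{equation}\label{bdry}
\psi\bigl(y+(1-|y|)z\bigr)=-2\gamma\lambda_1|y|\,(z\cdot e+o(1))\quad\text{uniformly for }|z|=1.
\end{equation}
In both cases $\psi\not\equiv0$.

Let $M$ be the supremum of $|\psi|$ over $B'\setminus B(y,1/4)$. The functions $u$ and $u\circ\mathcal R$ have the same profile about $y$. Their difference solves $-\Delta\psi=V\psi$, with $V$ as in Lemma~\ref{lem-compare}, and $\psi(y)=0$, $\nabla\psi(y)=0$. That lemma gives $M>0$ and
\begin{equation}\label{flat}
|\chi(z)|\le C|z|^{3/2}\quad\text{in }B,\qquad\text{where}\quad\chi(z)=M^{-1}\psi\bigl(y+(1-|y|)z\bigr).
\end{equation}
By the same lemma and \eqref{outer}, $|\Delta\chi|\le C|z|^{-1/2}$ and $\Delta\chi\to0$ pointwise for $z\neq0$. Hence $\Delta\chi\to0$ in $L^N(B)$. So $\chi$ differs from the harmonic extension of its boundary values by $o(1)$, uniformly in $B$.

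Since $|\chi|\le1$ on $\pa B$, \eqref{bdry} shows that these boundary values converge, along a subsequence, to a linear function. Thus $\chi$ converges uniformly in $B$ to a linear function, which is zero by \eqref{flat}. This contradicts $\sup_B|\chi|\ge1$.
\end{proof}

\section{Local uniqueness and nondegeneracy}\label{sec-5}
We call a nodal solution \emph{normalized} if it has a maximum point $y_1$ and a minimum point $y_2$ such that $y_1-y_2$ is a positive multiple of $e_1$. Every nodal solution has a normalized rotation.

\begin{proposition}\label{prop-unique}
Let $u$ and $v$ be admissible sequences with $J=2$ and the same exponents. Suppose that they are nonradial and normalized. Then, for large $n$, we have $u=v$, and every solution $\varphi\in H_0^1(B)$ of $-\Delta\varphi=p|u|^{p-1}\varphi$ has the form $\varphi=Tx\cdot\nabla u$ with $T$ a skew-symmetric matrix.
\end{proposition}
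\begin{proof}
By Proposition~\ref{prop-alt}, both sequences satisfy (E), and Theorem~\ref{thm-tower} excludes alternative (b). So (a) holds for both, with $\xi_1=-\xi_2=ae_1$ and the same limit $\GG$. Let $y_i',\mu_i'$ be the parameters of $v$. By (a) and \eqref{mass}, $\mu_i'/\mu_i\to1$.

Fix $r>0$ such that the closed balls $\overline{B(\xi_i,3r)}$ are disjoint and contained in $B$, and put
\[
\Omega_r=\overline B\setminus\bigl(B(\xi_1,r/4)\cup B(\xi_2,r/4)\bigr).
\]
By \eqref{expansion}, $u(y_i+\cdot)$ has the profile $\sigma_iU_{\mu_i}$ in $B_{2r}$, and $v(y_i'+\cdot)$ has the profile $\sigma_iU_{\mu_i'}$.

\emph{Step 1. Uniqueness.}
Suppose that $u\ne v$ along a subsequence. Set
\[
t_i=\log(\mu_i'/\mu_i),\qquad z_i=y_i'-y_i,\qquad v^{(i)}(x)=e^{kt_i}v\bigl(y_i'+e^{t_i}(x-y_i)\bigr).
\]
Then $t_i\to0$ and $z_i\to0$. By the normalization, $z_1-z_2\in\R e_1$. The function $v^{(i)}$ solves the equation in $B(y_i,r)$ and has the same profile as $u$ about $y_i$. It also satisfies $v^{(i)}(y_i)=u(y_i)$ and $\nabla v^{(i)}(y_i)=0=\nabla u(y_i)$. Hence Lemma~\ref{lem-compare} applies to $\psi_i=u-v^{(i)}$.

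Differentiate $s\mapsto e^{kst_i}v(y_i+sz_i+e^{st_i}(x-y_i))$ for $0\le s\le1$ and use $v/b\to\GG$ in $C^1_\loc$. This gives
\begin{equation}\label{shift}
\frac{v^{(i)}-v}b=t_i\Bigl((x-\xi_i)\cdot\nabla\GG+\frac m2\GG\Bigr)+z_i\cdot\nabla\GG+o(1)(|t_i|+|z_i|),
\end{equation}
locally uniformly in $B(\xi_i,2r)\setminus\{\xi_i\}$. Define
\[
M=b^{-1}\sup_{\Omega_r}|u-v|+\sum_{i=1}^2(|t_i|+|z_i|).
\]
Since $\psi_i=(u-v)-(v^{(i)}-v)$, we have $|\psi_i|\le CbM$ for $r/2\le|x-y_i|\le r$. Lemma~\ref{lem-compare} yields
\begin{equation}\label{contact}
|\psi_i(x)|\le CbM|x-y_i|^{3/2}\quad\text{in }B(y_i,r).
\end{equation}
In particular $M>0$, since otherwise $u=v$.

By \eqref{shift} and \eqref{contact}, the functions $(u-v)/(bM)$ are locally bounded in $\overline B\setminus\{\xi_1,\xi_2\}$. They vanish on $\pa B$ and solve a linear equation whose potential tends to zero locally uniformly in that set. So they converge there, locally uniformly, to a harmonic function $w$ with $w=0$ on $\pa B$. Let $t_i/M\to\tau_i$ and $z_i/M\to\zeta_i$. Then $\zeta_1-\zeta_2\in\R e_1$, and \eqref{shift} and \eqref{contact} give \eqref{local}. By Lemma~\ref{lem-limit}, $w$, $\tau_i$ and $\zeta_i$ all vanish. This is impossible, because the definition of $M$ gives
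\[
\sup_{\Omega_r}|w|+\sum_{i=1}^2(|\tau_i|+|\zeta_i|)=1.
\]

\emph{Step 2. Nondegeneracy.}
By \eqref{expansion} and elliptic estimates, $\sigma_i\mu_i^ku(y_i+\mu_i\,\cdot)\to U$ in $C^2_\loc(\R^N)$. Hence $D^2u(y_i)$ is invertible for large $n$. For $\varphi$ in the kernel, put
\[
t_i=\frac{\varphi(y_i)}{ku(y_i)},\qquad z_i=D^2u(y_i)^{-1}\nabla\varphi(y_i),
\]
and
\[
\psi_i=\varphi-t_i\bigl((x-y_i)\cdot\nabla u+ku\bigr)-z_i\cdot\nabla u.
\]
Since $u\in C^3(B)$, the function $\psi_i$ is of class $C^2$. It solves the linearized equation, and $\psi_i(y_i)=0$, $\nabla\psi_i(y_i)=0$.

If $T$ is skew-symmetric, then $Tx\cdot\nabla u$ belongs to the kernel and has $z_i=Ty_i$. The vectors $T(y_1-y_2)$ fill $e_1^\perp$. After subtracting such a function from $\varphi$, we may assume that $z_1-z_2\in\R e_1$. It remains to show that $\varphi=0$.

If $\varphi\ne0$ along a subsequence, we repeat Step 1 with $\varphi$ in place of $u-v$. The function $(\varphi-\psi_i)/b$ has the expansion on the right of \eqref{shift}, because $u/b\to\GG$ in $C^1_\loc$. Lemma~\ref{lem-compare}, with both functions equal to $u$, gives \eqref{contact}. Lemma~\ref{lem-limit} then leads to the same contradiction.
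\end{proof}

\section{Antisymmetry and classification}\label{sec-6}
\begin{proof}[Proof of Theorems~\ref{thm-index} and~\ref{thm-class}]
Let $\mathcal E(\ve,\delta)$ be the set of nodal solutions that have Morse index two or satisfy $\int_B|\nabla u|^2\le2S^{N/2}+\delta$. By \eqref{lower}, its elements have exactly two nodal domains when $\ve$ and $\delta$ are small. We claim that there are $\ve_0,\delta_0>0$ such that, for $\ve<\ve_0$, the set $\mathcal E(\ve,\delta_0)$ has at most one normalized nonradial element, and the kernel at that element consists of rotational derivatives. Otherwise there would be counterexamples with $\ve_n\to0$ and $\delta_n\to0$. Along a subsequence they would be admissible, contrary to Proposition~\ref{prop-unique}.

A least-energy nodal solution exists and has Morse index two \cite{BW}. Radial nodal solutions have Morse index at least $N+1$ \cite{AP}. Hence the normalized nonradial element exists, and we call it $u_\ve$. It has Morse index two, and every nodal solution of Morse index two is a rotation of it.

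Let $O$ be an orthogonal map that fixes $e_1$. The functions $u_\ve\circ O$ and $-u_\ve(-x_1,x_2,\dots,x_N)$ are normalized nonradial elements of $\mathcal E(\ve,\delta_0)$. So both are equal to $u_\ve$. Thus $u_\ve$ is axially symmetric and odd in $x_1$.

As $u_\ve$ has two nodal domains, it does not change sign in $B\cap\{x_1>0\}$. By the normalization and the strong maximum principle, it is positive there. Rotations that fix $e_1$ have zero derivative at $u_\ve$, so the kernel is spanned by the functions in Theorem~\ref{thm-index}. This proves that theorem.

A radial element of $\mathcal E(\ve,\delta_0)$ has two nodal domains. Up to sign, it is a rescaling of the solution of the radial equation with value $1$ at the origin, and the scale is fixed by placing the second zero on $\pa B$. Hence it equals $\pm r_\ve$.

It remains to check that $u_\ve$ and $r_\ve$ satisfy the energy bound for small $\ve$. For $u_\ve$ this follows from Proposition~\ref{prop-alt}. For $r_\ve$, minimize the energy over the radial functions whose positive and negative parts lie on the Nehari manifold. The minimizer is a radial nodal solution \cite{BW}. Given $\delta>0$, choose smooth radial functions $\varphi_1,\varphi_2\ge0$ with disjoint compact supports in $B$ and with Sobolev quotients below $S+\delta$. This is possible because the quotient is invariant under dilations and the origin has zero capacity. Testing with the difference of their Nehari multiples shows that the minimizer satisfies $\limsup_{\ve\to0}\int_B|\nabla u|^2\le2(S+\delta)^{N/2}$. As $\delta$ is arbitrary, the minimizer belongs to $\mathcal E(\ve,\delta_0)$ for small $\ve$, and so it is $\pm r_\ve$. Decreasing $\ve_0$ completes the proof.
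\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Least-energy nodal solutions have Morse index two, so Theorem~\ref{thm-index} applies to them. The solutions of \cite{BMP} concentrate at two distinct points and satisfy $\int_B|\nabla u|^2\to2S^{N/2}$. They are not radial, so by Theorem~\ref{thm-class} they are rotations of $u_\ve$.
\end{proof}

\end{document}
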